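# The affine Minkowski problem without cocompactness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ablondi solved the affine invariant Minkowski problem for affine deformations of a group that divides a convex cone. We remove the divisibility hypothesis. For every proper convex cone, every discrete unimodular group preserving it, and every invariant asymptotic condition, the problem is uniquely solvable for a class of measures that includes the finite ones. The solution satisfies a stability estimate with sharp constant. For non-uniform hyperbolic lattices, and for finite-volume strictly convex projective manifolds, we find the necessary and sufficient condition on the measure and classify all solutions, in every dimension.

## 1. Introduction

### 1.1 Setting

Let $d\ge2$, let $\mathcal C\subset\mathbb R^{d+1}$ be a proper open convex cone, and let $\mathcal C^*$ be its open polar cone. Put $\langle X,Y\rangle=-X\cdot Y$, which is positive on $\mathcal C\times\mathcal C^*$. Choose unimodular coordinates with $e=e_{d+1}\in\mathcal C$. Then $\mathcal C^*$ is the cone over $\Omega\times\{-1\}$ for a bounded convex domain $\Omega\simeq\mathbb P(\mathcal C^*)$.

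The support function $\omega$ of the Cheng–Yau affine sphere [CY] is the convex solution of
$$\det D^2\omega=|\omega|^{-d-2}\ \text{ in }\Omega,\qquad \omega|_{\partial\Omega}=0 .$$
Let $F$ be the $1$-homogeneous function on $\mathcal C^*$ with $F(y,-1)=|\omega(y)|$. Put $\hat y=(y,-1)/|\omega(y)|$, so that $F(\hat y)=1$.

A *future domain* is a non-empty open convex set $K$ that contains no line and satisfies $K+\mathcal C=K$. Its support function is $s_K(Y)=\sup_{X\in K}X\cdot Y$, and we write $s_K(y)=s_K(y,-1)$. These are exactly the closed convex functions whose domain lies in $\overline\Omega$ and has non-empty interior. We use three terms.

- $K$ is *$\mathcal C$-convex* if $s_K$ is finite on $\Omega$.
- $D$ is *regular* if $s_D$ is the supremum of the affine functions that are $\le s_D$ on $\partial\Omega$. We then put $\Lambda_D=\operatorname{int}\operatorname{dom}s_D$.
- $K$ is *asymptotic to* $D$ if $s_K=s_D$ on $\partial\Omega$. These boundary values may be discontinuous or infinite.

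The *area measure* of $K$ is
$$A(K)(B)=\int_{\{X\in\partial K:\ [n(X)]\in B\}}F(n)\,d\mathcal H^d=\int_B|\omega|\,d\mathrm{MA}(s_K),\qquad B\subset\Omega. \tag{1}$$
Here $n$ is the outer unit normal and $\mathrm{MA}(s)(B)=|\partial s(B)|$. The second equality follows by projecting $\partial K$ along $e$. For $\mathcal C$-convex domains this is Ablondi's area measure [A, §4.2].

Let $\Gamma<\mathrm{SL}(d+1,\mathbb R)$ be a discrete group preserving $\mathcal C$. It acts on $\mathcal C^*$ by inverse transposes, and it acts properly on $\Omega$. Put $M=\Omega/\Gamma$ and fix $o\in\Omega$. We identify Radon measures on $M$ with invariant ones on $\Omega$ by $\int_\Omega\chi\,d\mu=\int_M\sum_\gamma\chi(\gamma y)\,d\mu$.

An *affine deformation* $\Gamma_\tau$ consists of the maps $X\mapsto\gamma X+\tau(\gamma)$, where $\tau$ is a cocycle. A future domain $K$ is $\Gamma_\tau$-invariant exactly when $s=s_K$ is *equivariant*:
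$$s(\gamma Y)=s(Y)+\tau(\gamma)\cdot\gamma Y. \tag{2}$$

### 1.2 Previous results

**Compact $M$.** Ablondi [A, Theorem 2] proved that if $M$ is a closed manifold, then every finite measure on $M$ is the area measure of a unique invariant $\mathcal C$-convex domain. This extended the theorem of Bonsante–Fillastre [BF] for uniform lattices of $\mathrm{SO}_0(d,1)$, which followed work of Oliker–Simon and Barbot–Béguin–Zeghib.

**Non-compact $M$, $d=2$.** For finite-volume surfaces, Nie–Seppi [NS] classified the invariant regular domains and solved the constant curvature problem in each. Bonsante–Seppi–Smillie [BSS] solved the problem in regular domains of $\mathbb R^{2,1}$ for curvature between two positive constants.

**Trivial $\Gamma$.** Schneider [S] treated finite Euclidean surface area measures in a cone. Lu–Zeriahi and Le solved $\mathrm{MA}(s)=\nu$ with continuous convex boundary data when $\int\operatorname{dist}(\cdot,\partial\Omega)\,d\nu<\infty$; see [L, Theorem 1.1(ii)]. Semenov–Zhao [SZ] characterised the solvable measures for $d=1$.

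I know of no earlier result for general measures when $\Gamma$ is infinite and $M$ is non-compact.

### 1.3 New results

For $y,y'\in\Omega$ define
$$L_y=\{X\in\mathcal C:\langle X,\gamma\hat y\rangle>1\ \ \forall\gamma\in\Gamma\},\qquad G_y(y')=-s_{L_y}(\hat y'),\qquad \kappa(y)=(d+1)\operatorname{vol}\big((\mathcal C\setminus L_y)/\Gamma\big).$$
We shall see that $G_y$ is a continuous function on $M$ with $0<G_y\le1$, and that $0<\kappa(y)<\infty$.

**Theorem A (arbitrary groups).** *Let $\mathcal C$, $\Gamma$ and $\tau$ be arbitrary, and let $D$ be a $\Gamma_\tau$-invariant regular domain. Let $\mu$ be a Radon measure on $M$ concentrated on $\Lambda_D/\Gamma$, which is no restriction if $D$ is $\mathcal C$-convex. Assume that $\mu$ is finite or, more generally, that*
$$\int_MG_o\,d\mu<\infty. \tag{3}$$
*Then there is exactly one future domain $K_\mu$ asymptotic to $D$ with $A(K_\mu)=\mu$. It is $\Gamma_\tau$-invariant, and $\operatorname{dom}s_{K_\mu}=\operatorname{dom}s_D$. For two such measures and $y\in\Lambda_D$,*
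$$|s_{K_\mu}(\hat y)-s_{K_{\mu'}}(\hat y)|^d\le\frac1{\kappa(y)}\int_MG_y\,d|\mu-\mu'|. \tag{4}$$
*Equality holds when $D=\mathcal C$, $\mu'=0$ and $\mu$ is a point mass at $y$.*

The group may have torsion, infinite covolume or infinitely many generators.

When $M$ is a closed manifold, all invariant $\mathcal C$-convex domains are asymptotic to one invariant regular $\mathcal C$-convex domain [A, §5.1]. So Theorem A contains Ablondi's theorem and adds (4) to it. When $\Gamma$ is trivial, (3) is the condition of Lu–Zeriahi and Le, now with lower semicontinuous boundary data.

For finite-volume quotients we solve the problem completely. In §4 we define what it means for $M$ to have $n\ge1$ *standard cusps*, with cusp groups $\Gamma_j$ fixing vectors $\xi_j\in\partial\mathcal C^*$. This covers all non-uniform lattices of $\mathrm{SO}_0(d,1)$. It also covers every non-compact strictly convex projective manifold $M$ of finite volume.

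Call $\tau$ *admissible* if $\tau(\gamma)\cdot\xi_j=0$ for all $j$ and all $\gamma\in\Gamma_j$. Let $d_M$ be the Hilbert distance on $M$, normalised to be the hyperbolic distance when $\Omega$ is a ball.

**Theorem B (finite volume).** *Suppose that $M$ has $n\ge1$ standard cusps. A Radon measure $\mu$ on $M$ is the area measure of a $\Gamma_\tau$-invariant $\mathcal C$-convex domain if and only if $\tau$ is admissible and*
$$\int_Me^{-d_M(o,\cdot)}\,d\mu<\infty. \tag{5}$$
*If $d\ge3$, every $\tau$ is admissible. When solutions exist, the map $K\mapsto(s_K(\xi_1),\dots,s_K(\xi_n))$ is a bijection from the set of solutions onto $\prod_j(-\infty,q_j^*]$, for real numbers $q_j^*$ that do not depend on $\mu$.*

For example, on a cusped hyperbolic manifold with $\tau$ admissible, $e^{a\,d_M(o,\cdot)}\mathrm{vol}$ is an area measure exactly when $a<d$. It has infinite mass when $a\ge d-1$.

In infinite volume, (3) need not be necessary. Our last result gives a second sufficient condition. Let $N(y)\in\mathcal C$ be the point of the affine sphere defined by $\langle N(y),\cdot\rangle=dF_{\hat y}$. Put
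$$S(y)=\{y'\in\Omega:\langle N(y),\hat y'\rangle\le2\}.$$
For the round cone this is the hyperbolic ball of radius $\operatorname{arccosh}2$ about $y$.

**Theorem C (a growth criterion).** *Let $D$ be a regular domain and $\mu$ a Radon measure on $\Omega$ concentrated on $\Lambda_D$. Put $m(r)=\sup\{\mu(S(y)):|\omega(y)|\ge r\}$, with $\sup\emptyset=0$. If $\int_0^\infty m^{1/d}\,dr<\infty$, then exactly one future domain $K$ asymptotic to $D$ has $A(K)=\mu$. On $\Lambda_D$ it satisfies*
$$0\le s_D-s_K\le C_d\int_0^{|\omega|}m(r)^{1/d}\,dr,$$
*where $C_d$ depends only on $d$. If $D$ and $\mu$ are invariant, so is $K$.*

This integral condition is sharp for the round cone (§5).

As in [A, Theorem 2], solutions are in the sense of measures. Smoothness can fail for $d\ge3$ even when $M$ is compact [BF]. I do not claim a necessary and sufficient condition for arbitrary $\Gamma$.

### 1.4 Standard facts

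We use the following facts about affine spheres [CY; A, §2.3].

- The function $\omega$ is continuous on $\overline\Omega$ and smooth in $\Omega$, with positive definite Hessian.
- The concave function $F$ is natural under unimodular linear maps. Hence (1) is equivariant under volume-preserving affine maps, because $n\,d\mathcal H^d$ transforms by the inverse transpose.
- By the maximum principle, $F$ increases when $\mathcal C^*$ is enlarged.
- For a quadratic cone, $F$ is a multiple of the square root of the defining form. For the unit ball, $|\omega|=\sqrt{1-|y|^2}$.

From [G, Chapter 1] and [Fi, Chapter 2] we use the following.

- On open sets where the functions are finite, $\mathrm{MA}(u+v)\ge\mathrm{MA}(u)+\mathrm{MA}(v)$, and $\mathrm{MA}$ is vaguely continuous under locally uniform convergence.
- On a bounded strictly convex domain, the Dirichlet problem with finite measure and continuous boundary data is solvable and obeys the comparison principle.

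Finally, a closed convex function is the limit of its values along segments from interior points of its domain. Also, $\mathrm{MA}(s)$ is the push-forward of Lebesgue measure by $\nabla s^*$, where $s^*$ is the Legendre transform.

The letters $c$ and $C$ denote positive constants that may change from line to line.

## 2. One barrier suffices for all boundary data

A *barrier* for a Radon measure $\nu$ on $\Omega$ is a convex function $w\in C(\overline\Omega)$ with $w|_{\partial\Omega}=0$ and $\mathrm{MA}(w)\ge\nu$. We set $w=+\infty$ off $\overline\Omega$.

We first adapt the usual comparison argument to functions with infinite values.

**Lemma 1.** *Let $u,v$ be support functions of future domains with $\operatorname{dom}u\subset\operatorname{dom}v$. Suppose that:*

- *$\mathrm{MA}(u)$ is Radon on $\Omega$;*
- *$\mathrm{MA}(u)(B)\le\mathrm{MA}(v)(B\cap\operatorname{int}\operatorname{dom}v)$ for all Borel sets $B\subset\Omega$;*
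- *$\{u<v-\varepsilon\}$ is relatively compact in $\Omega$ for each $\varepsilon>0$.*

*Then $u\ge v$.*

*Proof.* Take $R>\sup_\Omega|y|$ and put
$$v_\varepsilon=v-\varepsilon+\varepsilon(|y|^2-R^2),\qquad U=\{u<v_\varepsilon\},\qquad U'=U\cap\operatorname{int}\operatorname{dom}v .$$
The set $U$ is relatively compact in $\Omega$.

Suppose an affine function $\ell$ supports $v_\varepsilon$ at a point of $U'$. Then $u-\ell$ attains a negative minimum on $\overline\Omega$, necessarily at a point of $U$. Thus $\partial v_\varepsilon(U')\subset\partial u(U)$, and
$$\infty>\mathrm{MA}(u)(U)\ge\mathrm{MA}(v)(U')+(2\varepsilon)^d|U'|\ge\mathrm{MA}(u)(U)+(2\varepsilon)^d|U'|.$$
So $|U'|=0$, and its open subset $U\cap\operatorname{int}\operatorname{dom}u$ is empty. Letting $\varepsilon\to0$ gives $u\ge v$ on $\operatorname{int}\operatorname{dom}u$. Limits along segments give the inequality everywhere. ∎

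**Proposition 2.** *Let $D$ be regular, and let $\nu$ be a Radon measure on $\Omega$ that is concentrated on $\Lambda_D$ and has a barrier. Then there is a unique support function $u_\nu$ with $\mathrm{MA}(u_\nu)=\nu$ on $\Omega$ and $u_\nu=s_D$ on $\partial\Omega$. For every barrier $w$ for $\nu$,*
$$s_D+w\le u_\nu\le s_D. \tag{6}$$
*If $\nu'$ is another such measure and $w'$ is a barrier for $|\nu-\nu'|$, then $|u_\nu-u_{\nu'}|\le|w'|$ on $\operatorname{dom}s_D$.*

*Proof.* **Every solution $u$ satisfies (6).** Each affine minorant of $u$ is $\le s_D$ on $\partial\Omega$, and hence everywhere. So $u\le s_D$.

Now let $\ell\le s_D$ be affine. The compact set $\{y\in\overline\Omega:u\le\ell+w-\varepsilon\}$ misses $\partial\Omega$, so Lemma 1 gives $u\ge\ell+w$. Take the supremum over $\ell$.

**Stability and uniqueness.** Let $u,u'$ be solutions for $\nu,\nu'$. By (6), both have domain $\operatorname{dom}s_D$, and on this set $u-u'$ tends to $0$ uniformly at $\partial\Omega$. On $\Lambda_D$ we have $\mathrm{MA}(u'+w')\ge\nu$. Lemma 1 gives $u\ge u'+w'$, and symmetrically $u'\ge u+w'$. Taking $\nu=\nu'$ and $w'=0$ gives uniqueness.

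**Existence.** Write $s_D=\sup_i\ell_i$ with countably many affine $\ell_i$, and put $\psi_k=\max_{i\le k}\ell_i$. Exhaust $\Omega$ by increasing strictly convex domains $\Omega_k\Subset\Omega$. Solve
$$\mathrm{MA}(u_k)=\nu\ \text{ in }\Omega_k,\qquad u_k=\psi_k\ \text{ on }\partial\Omega_k,$$
and put $u_k=+\infty$ off $\overline{\Omega_k}$. Classical comparison gives $u_k\ge\psi_k+w$.

We also have $u_k\le s_D$ in $\Omega_k$. Indeed, let $\ell\le u_k$ be affine. The convex set $\{s_D<\ell\}$ misses $\partial\Omega_k$. If it met $\Omega_k$, it would lie inside $\Omega_k$. Then $\ell\le s_D$ on $\partial\Omega$, hence everywhere by regularity, which is a contradiction.

The transforms $f_k=u_k^*$ are uniformly Lipschitz, and for $k\ge i$,
$$\sup_{y\in\Omega_k}\big(x\cdot y-s_D(y)\big)\le f_k(x)\le(\psi_i+w)^*(x).$$
A subsequence converges locally uniformly to a convex function $f$ with $s_D^*\le f\le(\psi_i+w)^*$ for all $i$. So $u=f^*$ satisfies (6) and has the required boundary values.

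By convexity, $\nabla f_k\to\nabla f$ almost everywhere. For $0\le\chi\in C_c(\Omega)$ and large $k$,
$$\int\chi(\nabla f_k)\,dx=\int\chi\,d\nu .$$
Fatou's lemma gives $\mathrm{MA}(u)\le\nu$ on $\Omega$.

If $\operatorname{supp}\chi\subset\Lambda_D$, then the $u_k$ are uniformly bounded near $\operatorname{supp}\chi$ for large $k$. So the sets $\partial u_k(\operatorname{supp}\chi)$ are uniformly bounded, and dominated convergence gives $\mathrm{MA}(u)=\nu$ on $\Lambda_D$. Since $\nu$ is concentrated on $\Lambda_D$, equality holds on $\Omega$. ∎

## 3. Proof of Theorem A

By Proposition 2, it remains to construct a good barrier for $\nu=\mu/|\omega|$. This involves only the linear group $\Gamma$.

We use Minkowski's polyhedral method, which Fillastre [F] applied to cocompact Fuchsian groups. The new ingredient is Lemma 3, an a priori estimate that needs no compactness of $M$. Its proof is an analogue of the monotonicity of mixed volumes.

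### 3.1 Invariant polyhedra

Fix $y_0,\dots,y_l\in\Omega$ in distinct orbits, and let $k_i$ be the order of the stabiliser of $y_i$. For $X\in\mathcal C$ put
$$\rho_i(X)=\min_{\gamma\in\Gamma}\langle X,\gamma\hat y_i\rangle .$$
Locally in $\mathcal C$ only finitely many terms matter. This is because $\langle X,\hat y\rangle\ge c/|\omega(y)|$ locally uniformly in $X$, and the action on $\Omega$ is proper.

Let $W_i=\{X\in\mathcal C:\rho_i(X)=\langle X,\hat y_i\rangle\}$ be the Dirichlet–Lee domain; compare [A, Appendix A]. For almost every $X$ the minimising orbit point is unique, so $\sum_\gamma1_{W_i}(\gamma X)=k_i$ almost everywhere. Hence, for invariant Borel sets $E\subset\mathcal C$,
$$\operatorname{vol}(E/\Gamma)=|E\cap W_i|/k_i. \tag{7}$$

For $t\in[0,\infty)^{l+1}$ define
$$K(t)=\{X\in\mathcal C:\rho_i(X)>t_i\ \ \forall i\},\qquad V(t)=\operatorname{vol}\big((\mathcal C\setminus K(t))/\Gamma\big).$$
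The sets $\{X\in\mathcal C:\langle X,\hat y_i\rangle\le t_i\}$ are bounded, so $V$ is finite. The invariant domain $K(t)$ lies in $\mathcal C$ and contains the domain with support function $(\max_it_i)\,\omega$. Thus
$$(\max_it_i)\,\omega\le s_{K(t)}\le0\quad\text{on }\overline\Omega. \tag{8}$$

The facets and their weighted areas are
$$\Phi_i(t)=\{X\in\mathcal C:\langle X,\hat y_i\rangle=t_i,\ \ \rho_j(X)\ge t_j\ \ \forall j\},\qquad a_i(t)=\frac{\mathcal H^d(\Phi_i(t))}{k_i\,|\hat y_i|}.$$
The translates of these facets cover $\partial K(t)\cap\mathcal C$. At a point of $\partial K(t)\cap\partial\mathcal C$, the normal lies in $\partial\mathcal C^*$ whenever it is unique. So (1) gives
$$A(K(t))=\sum_ia_i(t)\,\delta_{[y_i]}\quad\text{on }M.$$

Each $a_i$ is continuous on the closed orthant. Indeed, for $t_i>0$, the set $t_i^{-1}\Phi_i(t)$ is cut out of the bounded slice $W_i\cap\{\langle X,\hat y_i\rangle=1\}$ by the inequalities $\rho_j\ge t_j/t_i$ for $j\ne i$. The level sets of $\rho_j$ are null in this slice, so dominated convergence applies. At $t_i=0$, use $a_i\le Ct_i^d$.

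Let $\mathbf e_i$ be the coordinate vectors of the orthant. By (7) and Fubini's theorem,
$$V(t+\delta\mathbf e_i)-V(t)=\int_0^\delta a_i(t+r\mathbf e_i)\,dr .$$
Hence $V$ is $C^1$ and $\partial_iV=a_i$.

Now take $y=y_0$. Then $L_y=K(\mathbf e_0)$, and homogeneity gives
$$\kappa(y)=a_0(\mathbf e_0)\in(0,\infty),\qquad A(L_y)=\kappa(y)\,\delta_{[y]} .$$
By (8) and the definition of $L_y$, we have $G_y\le1$ and $G_y(y)=1$. The convex function $s_{L_y}\le0$ is not identically zero, so it is negative in $\Omega$. Thus $G_y>0$.

### 3.2 The estimate

**Lemma 3.** *For every polyhedron $K=K(t)$ and every $y\in\Omega$,*
$$\kappa(y)\,|s_K(\hat y)|^d\le\int_MG_y\,dA(K). \tag{9}$$

*Proof.* We may assume $y=y_0$, adding $y$ to the list with height $0$ if its orbit is absent. Put $g_i=G_y(y_i)$ and
$$J(t)=\sum_ig_ia_i(t)=\int_MG_y\,dA(K(t)).$$
We claim that $J$ is non-decreasing in each variable $t_j$.

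Let $Z\in\overline{L_y}$ minimise $\langle\cdot,\hat y_j\rangle$. Then $Z\in\overline{\mathcal C}$, $\langle Z,\hat y_j\rangle=g_j$, and $\langle Z,\gamma\hat y_i\rangle\ge g_i$ for all $i$ and $\gamma$. Therefore, for $\varepsilon>0$,
$$\Phi_j(t)+\varepsilon Z\subset\Phi_j(t+\varepsilon g).$$
It follows that
$$\partial_j\big(V(t+\varepsilon g)-V(t)\big)=a_j(t+\varepsilon g)-a_j(t)\ge0 .$$
So $\varepsilon^{-1}\big(V(t+\varepsilon g)-V(t)\big)$ is non-decreasing in $t_j$. Letting $\varepsilon\to0$ proves the claim.

Put $T=|s_K(\hat y)|\ge t_0$. Raising $t_0$ to $T$ does not change $K$, so we may assume $t_0=T$. Then
$$J(t)\ge J(T\mathbf e_0)=\kappa(y)T^d. \qquad ∎$$

### 3.3 The barrier

**Proposition 4.** *If $\mu$ satisfies (3), then $\nu=\mu/|\omega|$ has a barrier $w_\mu$ with $\mathrm{MA}(w_\mu)=\nu$ and*
$$\kappa(y)\,|w_\mu(y)/\omega(y)|^d\le\int_MG_y\,d\mu\qquad(y\in\Omega). \tag{10}$$

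*Proof.* We shall use that every convex function $u\le0$ on $\Omega$ satisfies
$$\sup_\Omega|u|\le C|u(o)|,\qquad C=C(\Omega,o). \tag{11}$$

*Step 1: finitely many atoms.* Let $\mu=\sum m_i\delta_{[y_i]}$ with all $m_i>0$. For each $i$ we have $V(t)\ge\kappa(y_i)t_i^{d+1}/(d+1)$. So $V(t)-\sum m_it_i$ attains its minimum on the orthant.

Where $t_i=0$, the $i$-th partial derivative of this function is $-m_i<0$. Hence the minimum is interior, and there $a_i=m_i$ for all $i$. Take $w_\mu=s_{K(t)}$ and apply (8) and (9). Note that $t_i=|w_\mu(y_i)/\omega(y_i)|$, because each facet is non-empty.

*Step 2: compact support.* Approximate $\mu$ weakly by finitely supported measures $\mu_k$ of the same mass, with atoms represented in a fixed compact subset of $\Omega$. By (10) at $o$ and by (11), the heights $t_i$ of Step 1 are bounded by some $T$ independent of $k$.

So $T\omega\le w_{\mu_k}\le0$ by (8). A subsequence converges locally uniformly, and the limit has all the required properties.

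*Step 3: the general case.* By (3), we can write $\mu=\sum_{k\ge0}\mu_k$ with each $\mu_k$ compactly supported and $\int G_o\,d\mu_k\le2^{-kd}$ for $k\ge1$. By (10) and (11), the series $w=\sum w_{\mu_k}$ converges uniformly on $\overline\Omega$. By superadditivity, $w$ is a barrier for $\nu$.

By (6) with $D=\mathcal C$, the functions $w_{\mu_0+\dots+\mu_k}$ lie between $w$ and $0$. A subsequential limit is the required $w_\mu$. ∎

*Proof of Theorem A.* Propositions 2 and 4 give existence, uniqueness and the equality of domains. Every $\Gamma_\tau$-translate of $K_\mu$ solves the same problem, so $K_\mu$ is invariant.

For (4), use the barrier $w_{|\mu-\mu'|}$ in Proposition 2 and apply (10). The dilates of $L_y$ give equality. ∎

## 4. Proof of Theorem B

### 4.1 Standard cusps

Consider linear coordinates $(x,h,z)\in\mathbb R^{d-1}\times\mathbb R\times\mathbb R$ on the space containing $\mathcal C^*$. Put
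$$\xi=(0,1,0),\qquad\eta=\frac hz-\frac{|x|^2}{2z^2},\qquad T_v(x,h,z)=\Big(x+zv,\ h+v\cdot x+\tfrac12z|v|^2,\ z\Big).$$
In the chart $z=1$, the set $\{\eta>0\}$ is the paraboloid model of hyperbolic space, and $\frac12\log\eta$ is a Busemann function.

We say that $M$ has $n$ *standard cusps* if there are $n$ such coordinate systems, indexed by $j$, and subgroups $\Gamma_j<\Gamma$ with the following properties.

- **(S1)** $\{z_j>0,\ \eta_j>1\}\subset\mathcal C^*\subset\{z_j>0,\ \eta_j>0\}$.
- **(S2)** $\Gamma_j$ preserves $\xi_j$, $z_j$ and $\eta_j$. It contains, with finite index, a group $P_j=\{T_v:v\in\mathcal L_j\}$, where $\mathcal L_j\subset\mathbb R^{d-1}$ is a lattice.
- **(S3)** The horoballs $H_j=\{\eta_j\ge2\}\subset\Omega$ satisfy $\gamma H_j\cap H_k=\emptyset$, unless $j=k$ and $\gamma\in\Gamma_j$.
- **(S4)** The set $\Omega\setminus\bigcup_j\Gamma H_j$ has relatively compact image in $M$.

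For non-uniform hyperbolic lattices this is the usual cusp decomposition.

For strictly convex manifolds of finite volume it follows from Cooper–Long–Tillmann [CLT, Theorems 0.4, 0.5 and 0.8]. They show that $M$ is the union of a compact set and finitely many cusps, each with holonomy conjugate to a hyperbolic cusp group of maximal rank.

To obtain the normalisation above, note that $k^{-2}T_{kv}Y\to\frac12z(Y)|v|^2\xi$. So $z$ has constant sign, say positive, on any $P_j$-invariant proper open convex cone. The slice $z=1$ of such a cone is the epigraph of $|x|^2/2$ plus a periodic function. This applies to $\mathcal C^*$ and to the cone over a convex cusp neighbourhood. Shifting and rescaling $\eta$ then gives (S1)–(S4).

We call the vectors $\gamma\xi_j$ *cusp vectors*. In the chart $z_j=1$ we write $p=(x,h)$ for $(x,h,1)$. Comparison with the two quadratic cones in (S1) gives
$$F(p)\le C\eta_j^{1/2}\ \text{ on the whole slice},\qquad F(p)\ge c\,\eta_j^{1/2}\ \text{ on }H_j. \tag{12}$$

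**Lemma 5.**

*(a) On $H_j$, the functions $G_o$, $1/F(p)$ and $e^{-d_M(o,\cdot)}$ are all comparable to $\eta_j^{-1/2}$. In particular, (3) and (5) are equivalent.*

*(b) There is $c>0$ such that $z_k(\gamma\xi_j)\ge c$, unless $j=k$ and $\gamma\in\Gamma_j$. Moreover, $\inf_{\gamma,j}\langle e,\gamma\xi_j\rangle>0$.*

*(c) The convex cone spanned by the cusp vectors contains $\mathcal C^*$.*

Parts (b) and (c) are familiar from the Epstein–Penner construction; see [CL]. We include proofs.

*Proof.* (a) By (S2) and (S3), $\eta_j$ is bounded on $\Gamma o$. The Hilbert metric of $\Omega$ dominates that of $\{\eta_j>0\}$, so $d_M(o,p)\ge\frac12\log\eta_j-C$. For the reverse inequality, use the vertical segment down to $\{\eta_j=2\}$, a set which is compact modulo $P_j$.

By (12), $z_j(\gamma\hat o)\ge c$ for all $\gamma$. Define $Z_j\in\overline{\mathcal C}$ by $\langle Z_j,\cdot\rangle=z_j$. Then $Z_j/c\in\overline{L_o}$, so $-s_{L_o}(p)\le1/c$.

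The function $-s_{L_o}(p)$ is positive, $P_j$-invariant and non-decreasing in $h$. So it is also bounded below by a positive constant on $H_j$. Now use $G_o=-s_{L_o}(p)/F(p)$ and (12). The equivalence of (3) and (5) follows from (S4).

(b) Suppose $\gamma H_j\cap H_k=\emptyset$, and put $\lambda=z_k\circ\gamma$. By (12), $z_k\ge cF$ on the part of $\mathcal C^*$ outside the cone over $H_k$. Hence $\lambda(p)\ge c\,\eta_j^{1/2}$ on $H_j$, with $c$ independent of $\gamma$. In particular $\lambda(\xi_j)>0$.

Since $\lambda(\gamma^{-1}\xi_k)=0$, the vector $\gamma^{-1}\xi_k$ is not a multiple of $\xi_j$. By (S1), it is therefore a positive multiple of a point $p$ of the chart $z_j=1$ with $\eta_j(p)\ge0$. Then $p+2\xi_j\in H_j$, and
$$2\lambda(\xi_j)=\lambda(p+2\xi_j)\ge c .$$
The last assertion follows because $z_j\le C\langle e,\cdot\rangle$ on $\overline{\mathcal C^*}$ and $\Gamma_j$ fixes $\xi_j$.

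(c) Fix $j$. There is a cusp vector with $z_j>0$. Otherwise (b) would give $n=1$ and $\Gamma=\Gamma_1$. Then $F/z_1$ would be a positive continuous function on $M$ with infimum zero outside $H_1$, contradicting (S4).

The $P_j$-orbit of this cusp vector gives points on a paraboloid $\{\eta_j=\text{const}\}$, lying above a translate of $\mathcal L_j$. Take convex combinations over lattice cells and add positive multiples of $\xi_j$. This produces every point with $\eta_j\ge R$, for some $R$.

Let $\Omega'\subset\overline\Omega$ be the projectivisation of the cone spanned by the cusp vectors. It is invariant, convex, and contains each set $\{\eta_j\ge R\}$. By (S4), every $y\in\Omega$ lies within a fixed Hilbert distance $r$ of $\Omega'\cap\Omega$. The cross-ratio formula then gives
$$y=\theta y'+(1-\theta)y'',\qquad y'\in\Omega',\quad y''\in\overline\Omega,\quad\theta\ge e^{-2r}.$$
So every affine function has the same supremum on $\Omega'$ as on $\Omega$. Hence $\overline{\Omega'}=\overline\Omega$, and convexity gives $\Omega'\supset\Omega$. ∎

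### 4.2 Admissibility

Fix a cusp and drop the index $j$. For $v\in\mathcal L$, equation (2) reads
$$s(T_vp)=s(p)+b_v(p),\qquad b_v(x,h)=\alpha_vh+\beta_v\cdot x+c_v,\qquad\alpha_v=\tau(T_v)\cdot\xi. \tag{13}$$
The map $\gamma\mapsto\tau(\gamma)\cdot\xi$ is a homomorphism $\Gamma_j\to\mathbb R$. So $\tau$ is admissible exactly when all the $\alpha_v$ vanish, at every cusp.

The cocycle identity is $b_{v+v'}=b_v\circ T_{v'}+b_{v'}$. Exchanging $v$ and $v'$ and comparing the coefficients of $x$ gives $\alpha_vv'=\alpha_{v'}v$. If $d\ge3$, we can choose $v'$ independent of any given $v\neq0$, so $\alpha_v=0$. Thus every $\tau$ is admissible when $d\ge3$.

**Lemma 6.** *If $\tau$ is admissible, there is a $\Gamma_\tau$-invariant $\mathcal C$-convex domain.*

*Proof.* We glue equivariant functions and then convexify with the affine sphere. Compare [NS] for $d=2$.

When all $\alpha_v$ vanish, the cocycle identity becomes
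$$\beta_{v+v'}=\beta_v+\beta_{v'},\qquad c_{v+v'}=c_v+c_{v'}+\beta_v\cdot v' .$$
Hence $\beta_v=Qv$ for a symmetric matrix $Q$, and $c_v=\frac12v\cdot Qv+a\cdot v$ for some vector $a$. The function
$$\tfrac12x\cdot Qx+a\cdot x-R\eta$$
satisfies (13), and it is convex for large $R$. Homogenise it, and average over $\Gamma_j/P_j$ for the action $(\gamma\sigma)(Y)=\sigma(\gamma^{-1}Y)+\tau(\gamma)\cdot Y$. This gives a smooth convex $\Gamma_j$-equivariant function. By (S3), its restriction to the cone over $H_j$ extends to an equivariant function $\sigma_j$ over $\Gamma H_j$.

By properness there is a smooth $\theta\ge0$ on $\Omega$ with $\sum_\gamma\theta\circ\gamma^{-1}=1$, the sum being locally finite. Then
$$\sigma_0(Y)=\sum_\gamma\theta(\gamma^{-1}[Y])\,\tau(\gamma)\cdot Y$$
is smooth and equivariant on $\mathcal C^*$.

Let $\chi_j$ be a smooth function of $\eta_j$ that equals $0$ for $\eta_j\le3$ and $1$ for $\eta_j\ge4$. Extend it invariantly to $\Gamma H_j$, and by zero elsewhere. The extension is smooth, because $\{\eta_j\ge3\}$ is at positive Hilbert distance from $\Omega\setminus H_j$.

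The function $\sigma=\sigma_0+\sum_j\chi_j(\sigma_j-\sigma_0)$ is smooth and equivariant. It is locally convex outside the preimage of a compact subset of $M$. Since $D^2\omega>0$ and $F$ is invariant, $\sigma-R'F$ is convex for large $R'$. Its closure is the required support function. ∎

### 4.3 Invariant domains in a cusp

**Lemma 7.** *Let $K$ be a $\Gamma_\tau$-invariant $\mathcal C$-convex domain, and put $q_j(K)=s_K(\xi_j)$.*

*(a) The cocycle $\tau$ is admissible, and $q_j(K)$ has a finite upper bound independent of $K$.*

*(b) The measure $A(K)$ satisfies (5).*

*(c) If $K'$ is another such domain and $q_j(K')=q_j(K)$ for all $j$, then $s_K=s_{K'}$ on $\partial\Omega$.*

*Proof.* Fix a cusp. Let $s$ be the restriction of $s_K$ to the chart $z=1$, and let $q=q_j(K)$. Since $s_K$ is closed and sublinear,
$$\frac{s(p+R\xi)-s(p)}R\ \nearrow\ q\qquad\text{as }R\to\infty. \tag{14}$$

(a) Fix $0\ne v\in\mathcal L$. For $k\in\mathbb Z$ put $g(k)=s(kv,\,2+k^2|v|^2/2)$. By (13),
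$$g(k+1)-g(k)=\alpha_v\big(2+\tfrac12k^2|v|^2\big)+k\,\beta_v\cdot v+c_v .$$
So $g$ is a polynomial in $k$ of degree at most three, with cubic coefficient $\alpha_v|v|^2/6$. An affine minorant of $s$ gives $g(k)\ge-C(1+k^2)$ for both signs of $k$. This forces $\alpha_v=0$.

By convexity,
$$s\big(0,\,2+\tfrac12k^2|v|^2\big)\le\tfrac12\big(g(k)+g(-k)\big)=\tfrac12k^2\,\beta_v\cdot v+g(0).$$
Hence $q\le\beta_v\cdot v/|v|^2$.

(b) Let $\Pi$ be a compact fundamental cell of $\mathcal L$, and put $E=\{p:x\in\Pi,\ \eta\ge2\}$. We show that $\partial s(E)$ is bounded.

On $E$, the slopes of $h\mapsto s(x,h)$ are at most $q$, by (14). They are bounded below, by convexity and the local Lipschitz bound near the compact set $E\cap\{\eta=2\}$.

Let $v$ be a basis vector of $\mathcal L$ or its negative. For $(x,h)\in E$ with $\eta$ large, (13) and the vertical slope bound give
$$s(x+v,h)-s(x,h)=s\big(x,\,h-v\cdot x-\tfrac12|v|^2\big)-s(x,h)+\beta_v\cdot x+c_v\le C.$$
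This bounds the horizontal components of all subgradients at such points. The rest of $E$ is relatively compact in the slice. So $\partial s(E)$ is bounded, and $\mathrm{MA}(s)(E)<\infty$.

The projection argument behind (1) works in this chart as well, and gives $A(K)=c\,F(p)\,\mathrm{MA}(s)$. Thus $\int_EF(p)^{-1}\,dA(K)<\infty$. Now apply Lemma 5(a) and (S4).

(c) The function $\varphi=s_K-s_{K'}$ on $\mathcal C^*$ is continuous, homogeneous and $\Gamma$-invariant. By Dini's theorem, the convergence in (14) is uniform on $E\cap\{\eta=2\}$. So for every $\varepsilon>0$,
$$|\varphi(p)|\le\varepsilon(\eta-2)+C_\varepsilon F(p)\qquad(p\in H_j).$$
For $Y=\gamma p$ we have $Y-(\eta(p)-2)\gamma\xi\in\mathcal C^*$. Lemma 5(b) then gives $\eta(p)-2\le C\langle e,Y\rangle$. Outside the horoballs, (S4) gives $|\varphi|\le CF$. Therefore
$$|\varphi(Y)|\le C\varepsilon\langle e,Y\rangle+C_\varepsilon F(Y)\qquad\text{on }\mathcal C^*,$$
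with $C$ independent of $\varepsilon$.

In the bounded chart this says $|s_K-s_{K'}|\le C\varepsilon+C_\varepsilon|\omega|$ on $\Omega$. Take limits along segments to $\partial\Omega$, and then let $\varepsilon\to0$. ∎

### 4.4 End of the proof

**Necessity** is Lemma 7(a) and (b). From now on assume that $\tau$ is admissible and that $\mu$ satisfies (5).

**Existence.** Let $K$ be any invariant $\mathcal C$-convex domain; one exists by Lemma 6. Let $D(K)$ be the interior of the intersection of all half-spaces that contain $K$ and have outer normal in $\partial\mathcal C^*$.

The support function of $D(K)$ equals $s_K$ on $\partial\Omega$. By Lemma 7(a) and (2), it is finite at all cusp vectors. By Lemma 5(c), it is finite on $\Omega$. So $D(K)$ is an invariant regular $\mathcal C$-convex domain.

By Lemma 5(a) and Theorem A, exactly one solution is asymptotic to $D(K)$. It has the same numbers $q_j$ as $K$.

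**Injectivity.** By Lemma 7(c), two solutions with the same $q_j$ are asymptotic to the same $D(K)$. So they coincide.

**The image.** By the existence step, it suffices to determine which vectors $(q_j(K))_j$ occur among all invariant $\mathcal C$-convex domains.

Let $\bar s$ be the supremum of their support functions. It is closed, convex and equivariant. The numbers $q_j^*=\bar s(\xi_j)$ are finite by Lemma 7(a). So $\bar s$ is finite on $\Omega$ by Lemma 5(c). Clearly $q_j(K)\le q_j^*$ for every $K$.

Consider the closed convex $\Gamma$-invariant sets
$$B_j=\{X\in\overline{\mathcal C}:\langle X,\gamma\xi_j\rangle\ge1\ \ \forall\gamma\in\Gamma\}.$$
By Lemma 5(b), $B_j$ contains a multiple of $e$. It also contains a multiple of $Z_k$ for each $k\ne j$. Hence $s_{B_j}$ is finite on $\overline{\mathcal C^*}$, with
$$s_{B_j}(\xi_j)\le-1,\qquad s_{B_j}(\xi_k)=0\quad(k\ne j).$$
The functions $\bar s+\sum_j\lambda_js_{B_j}$ with $\lambda_j\ge0$ are support functions of invariant $\mathcal C$-convex domains. They realise every point of $\prod_j(-\infty,q_j^*]$. ∎

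## 5. Proof of Theorem C

Let $v_d$ be the volume of the unit ball of $\mathbb R^d$, and put $C_d=4d\,(2/v_d)^{1/d}$.

**Lemma 8.** *Let $K$ be $\mathcal C$-convex and $T>0$. If $s_K\ge T\omega$ on $\Omega$, with equality at $y$, then $A(K)(S(y))\ge(T/C_d)^d$.*

*Proof.* The statement is invariant under unimodular changes of coordinates. So we may assume $N(y)=e$ and $\hat y=(0,-1)$. Then $|\omega|\le|\omega(0)|=1$ and $S(y)=\{|\omega|\ge\frac12\}$.

For an ellipsoid $E$, the corresponding function satisfies $\max|\omega_E|=(|E|/v_d)^{1/(d+1)}$. By monotonicity, the John ellipsoid of $\Omega$ has volume at most $v_d$. After a further change of coordinates in $\mathrm{SL}(d,\mathbb R)$, John's theorem gives $\operatorname{diam}\Omega\le2d$.

Now $s_K(0)=-T$, while $s_K\ge-T/2$ on $\partial S(y)$. So $\partial s_K(S(y))$ contains the open ball of radius $T/(4d)$. By (1), $A(K)(S(y))\ge\frac12v_d\,(T/4d)^d$. ∎

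*Proof of Theorem C.* Let $\mu_k$ be the restrictions of $\mu$ to an exhaustion of $\Omega$ by compact sets. Let $u_k=w_{\mu_k}$ be given by Proposition 4 for the trivial group. For $\varepsilon>0$ put
$$\Psi(r)=\varepsilon r+C_d\int_0^rm^{1/d}.$$
We claim that $|u_k|\le\Psi(|\omega|)$.

If not, $|u_k|-\Psi(|\omega|)$ has a positive maximum at some $y\in\Omega$. Put $r=|\omega(y)|$ and $T=\varepsilon+C_d\,m(r)^{1/d}$. Since $m$ is non-increasing, $\Psi(r')\le\Psi(r)+T(r'-r)$ for all $r'\ge0$. Hence
$$u_k-u_k(y)-Tr\ge T\omega,$$
with equality at $y$. Adding a constant does not change the area measure. So Lemma 8 gives
$$m(r)\ge\mu_k(S(y))\ge(T/C_d)^d>m(r),$$
a contradiction.

Let $\varepsilon\to0$ and pass to a subsequential limit in $k$. We obtain a barrier $w$ for $\mu/|\omega|$ with $|w|\le C_d\int_0^{|\omega|}m^{1/d}$. Proposition 2 now gives existence, uniqueness and the estimate. Invariance follows from uniqueness. ∎

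**Sharpness.** Let $\Omega$ be the unit ball and $D=\mathcal C$. Let $\mu=f(|\omega|)\,\mathrm{vol}$, where $\mathrm{vol}=|\omega|^{-d-1}dy$ is hyperbolic volume and $f$ is positive and non-increasing. Then a solution exists if and only if $\int_0^1f^{1/d}\,dr<\infty$.

For sufficiency, note that $|\omega|\ge|\omega(y)|/4$ on $S(y)$. So $m(r)\le Cf(r/4)$, and Theorem C applies.

Conversely, a solution $u$ is closed, convex and zero on $\partial\Omega$, so it is continuous on $\overline\Omega$. It is therefore its own barrier. Hence it is unique, and so radial. For almost every radius $\rho$ with $r=\sqrt{1-\rho^2}\le\frac12$,
$$v_d\,u'(\rho)^d=\int_{|y|<\rho}f(|\omega|)\,|\omega|^{-d-2}\,dy\ge c\,f(2r)\,r^{-d}.$$
Since $|d\rho|\ge r\,|dr|$, integration gives $|u(0)|\ge c\int_0^{1/2}f(2r)^{1/d}\,dr$.
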